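# A (3/2 + ε)-Approximation for Pareto Sets of the Metric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a single objective, the metric traveling salesman problem has had a 3/2-approximation since the 1970s. For several objectives, one seeks a set of tours that approximates every Pareto-optimal tour in all objectives at once. To our knowledge, the best factor so far is 2 for two objectives and $2+\varepsilon$ for more. Glaßer, Reitwießner, and Witek asked in 2009 whether a factor below 2 can be reached in both of two objectives.

We answer this question for every constant number of objectives, with a deterministic polynomial-time $(3/2+\varepsilon)$-approximation. We combine partial solutions with the dynamic program of Könen, Röglin, and Stuck, which stores a Pareto set for every boundary state of a tree decomposition. A general instance has no small separators. We show that every tour nevertheless has a decomposition with a boundary of constant size, taken from a polynomial list, whose parts are either cheap or of tiny diameter. The same dynamic program gives an approximation scheme for graphs that exclude a fixed minor. Both results extend to the path version of the problem.

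**Keywords:** multicriteria TSP, approximate Pareto sets, tree decompositions, approximation algorithms

## 1 Introduction

A company that plans a round trip cares about its length, its duration, and the tolls along the way. Usually no tour is best in all these respects. The reasonable candidates are the *Pareto-optimal* tours, which cannot be improved in one objective without getting worse in another.

There can be exponentially many such tours, and finding even one is NP-hard. One therefore asks for a *$\beta$-approximate Pareto set*. This is a set that contains, for every tour, a tour that costs at most $\beta$ times as much in each objective. For shortest paths and spanning trees, such sets can be computed for every $\beta>1$ [19], so additional objectives cost almost nothing in accuracy.

For the metric TSP, a gap has remained. Doubling a spanning tree still gives the factor $2+\varepsilon$ [18], but the analysis of Christofides and Serdyukov [5, 20] breaks down. That analysis splits an optimal tour into two edge sets, either of which repairs the parities of the tree, and takes the cheaper one. With two objectives, these sets may cost $(1,0)$ and $(0,1)$. Their average is $(1/2,1/2)$, but there need not be any repair with a similar cost.

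Könen, Röglin, and Stuck [15] compute exact Pareto sets on graphs of small treewidth. Partial solutions that look the same on a separator can be exchanged, so it suffices to keep one Pareto set per boundary state and to add these sets where subproblems meet. In this paper, we use their dynamic program for minor-free graphs and, with a single bag, to combine partial solutions on arbitrary graphs. A sum of many small cost sets is almost convex. Hence, once a tour is cut into many exchangeable pieces, a bound that holds on average can almost be attained by a single solution.

### 1.1 Our Results

Our main result is a deterministic polynomial-time algorithm that computes a $(3/2+\varepsilon)$-approximate Pareto set of the metric TSP, for every constant number of objectives and every constant $\varepsilon>0$ (Theorem 5). It also applies to closed walks in multigraphs with arbitrary nonnegative cost vectors.

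The algorithm partitions the vertices so that a target tour crosses between parts only a constant number of times. In a *light* part, the tour spends a small fraction of its cost. There we optimize weighted sums of the objectives and let the dynamic program balance the results. A *compact* part may carry most of the cost, but it has a tiny diameter. There we can afford a few additional connections, which let us mix different parity repairs.

We also obtain $(1+\varepsilon)$-approximate Pareto sets on planar graphs and, more generally, on graphs that exclude a fixed minor (Theorem 10). Both results carry over to walks with prescribed endpoints (Corollary 11).

### 1.2 Related Work

Papadimitriou and Yannakakis [19] developed the general theory of approximate Pareto sets. Manthey and Ram [18] gave the factor $2+\varepsilon$ for the metric TSP with any constant number of objectives, and better factors under a strengthened triangle inequality. Manthey [17] studied the asymmetric and maximization variants.

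The closest work is by Glaßer, Reitwießner, and Witek [10]. For two objectives, they gave a deterministic 2-approximation and a randomized approximation with the factors $(3/2+\varepsilon,\,2)$. They related further progress to the single-objective path TSP, for which the best factor was then $5/3$, and asked whether both factors can be smaller than 2. The path TSP has since been approximated within $3/2$ [23]. Traub, Vygen, and Zenklusen [22] reduced it to the TSP by guessing the edges of an optimal solution in suitable cuts. We use their boundary states and their algorithm for the resulting subproblems. For one objective, Karlin, Klein, and Oveis Gharan [13] went slightly below $3/2$. Our result does not recover such improvements.

Our dynamic program follows [15], with the states adapted to closed walks and the costs rounded as in [19]. The sum operation at its join nodes has also been studied in its own right [11].

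Several other ingredients are known. Approximating the convex hull of a Pareto set by weighted sums goes back to Diakonikolas and Yannakakis [8]. Near-convexity of sums is the Shapley–Folkman lemma [21]. Mixing two solutions along their symmetric difference was used for budgeted matchings [2, 12]. We choose radii by averaging, as in region growing [16]. For minor-free graphs we follow Klein's framework [14].

## 2 Preliminaries

The number $d$ of objectives and a rational $\varepsilon\in(0,1/20]$ are constants. Let $[L]=\{1,\dots,L\}$. Vectors are compared componentwise, $\mathbf 1$ is the all-ones vector, and $\|a\|$ is the sum of the entries of a nonnegative vector $a$.

An instance is a connected undirected multigraph $G=(V,E)$ with costs $c:E\to\mathbb Q_{\ge0}^d$. For a multiset $F$ of edges, $c(F)$ is its total cost, $\mathrm{odd}(F)$ is its set of odd-degree vertices, and $F[U]$ consists of its edges with both ends in $U$. We call $F$ an *$R$-join* if $\mathrm{odd}(F)=R$. We call it a *tour* if $\mathrm{odd}(F)=\emptyset$ and $(V,F)$ is connected.

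If $G$ is complete and each objective satisfies the triangle inequality, every tour can be shortcut to a Hamiltonian cycle without increasing any objective. Our model therefore includes the usual metric TSP.

The *weight* of $F$ is $w(F)=\|c(F)\|$. We write $\mathrm{dist}$ for shortest-path distances in $G$ with respect to $w$. Balls and diameters always refer to $\mathrm{dist}$. An instance is *normalized* if it has a tour $F^*$ with $c(F^*)\le\mathbf 1$. Then $w(F^*)\le d$. We may assume that $F^*$ uses each edge at most twice, since two of three copies of an edge can be deleted.

**Lemma 1.** *Suppose a polynomial-time algorithm finds a tour of cost at most $\beta\mathbf 1$ in every normalized instance. Then a $(1+\varepsilon)\beta$-approximate Pareto set can be computed in polynomial time. The algorithm is only called on subgraphs of $G$.*

The proof is in Appendix A.

### 2.1 Treewidth

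A *tree decomposition* of a hypergraph is a tree whose nodes $t$ carry vertex sets $X_t$, called *bags*. Every hyperedge must lie in some bag, and the bags that contain any given vertex must form a nonempty subtree. The *width* is the largest bag size minus one. If the smallest possible width is bounded by a constant, an optimal decomposition can be found in polynomial time [3].

A *state* on a vertex set $I$ is a pair $(T,\mathcal C)$, where $T\subseteq I$ and $\mathcal C$ is a partition of $I$. Let $\emptyset\ne I\subseteq U\subseteq V$. A multiset $F$ of edges is a *partial tour of $U$ that realizes $(T,\mathcal C)$* if

- $\mathrm{odd}(F)=T$,
- every vertex of $U$ is connected in $F$ to a vertex of $I$, and
- every class of $\mathcal C$ lies in one connected component of $(V,F)$.

### 2.2 Known algorithms

Partial tours inside $G[U]$ are the $\Phi$-tours of [22] for the interface $\Phi=(I,T,\mathcal C)$. One exists if and only if every component of $G[U]$ meets $I$ and contains an even number of vertices of $T$, and no class is split between components. The reduction in [22], applied to the algorithm of [5, 20], gives the following.

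**Theorem 2** (Traub, Vygen, and Zenklusen [22]). *Fix $k$. Suppose we are given nonnegative scalar edge lengths and a state on a set $I$ with $|I|\le k$ that is realized by a partial tour inside $G[U]$. Then such a partial tour of length at most $3/2+\varepsilon$ times the minimum can be computed in deterministic polynomial time.*

**Theorem 3** (Papadimitriou and Yannakakis [19], using [1]). *For fixed $d$ and $\gamma>0$, a $(1+\gamma)$-approximate Pareto set of the spanning trees of a multigraph can be computed in deterministic polynomial time.*

We also use that a shortest $R$-join for nonnegative scalar lengths can be computed in polynomial time [9].

## 3 Pareto sets over tree decompositions

A *selection instance* consists of a nonempty vertex set $B$ and $m$ *items*. Each item has a *scope* $I\subseteq B$ and a list of *options*. Each option has a state on $I$ and a cost in $\mathbb Q^d_{\ge0}$.

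A *selection* picks one option per item, and its cost is the sum of their costs. It *links* two vertices if they share a class in a chosen partition. It is *feasible* if every vertex lies in an even number of the chosen sets $T$ and the links connect $B$.

For example, an edge $uv$ is an item with scope $\{u,v\}$. Its options are to take zero, one, or two copies, with the states $(\emptyset,\{\{u\},\{v\}\})$, $(\{u,v\},\{\{u,v\}\})$, and $(\emptyset,\{\{u,v\}\})$.

**Lemma 4.** *Fix $k$, and suppose we are given a tree decomposition of width at most $k$ of the hypergraph of scopes. If some feasible selection costs at most $\beta\mathbf 1$ with $\beta\le2$, then a feasible selection of cost at most $(\beta+\varepsilon)\mathbf 1$ can be found in polynomial time.*

We add a fixed vertex $z\in B$ to all bags and make the decomposition nice in the standard way [6]. The root and the leaves then have the bag $\{z\}$. Every other node introduces a vertex, forgets a vertex, or joins two children with the same bag. In addition, each item is introduced at exactly one node, whose bag contains its scope and equals the bag of its only child.

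We round all option costs down to multiples of $\varepsilon/m$. For each node $t$ and each state $\sigma$ on $X_t$, the entry $D[t,\sigma]$ stores a set of cost vectors, with pointers for reconstruction. After every step, we delete dominated vectors and vectors with an entry above 2.

The state $(T,\mathcal C)\oplus(T',\mathcal C')$ consists of the symmetric difference $T\triangle T'$ and the finest common coarsening of the two partitions. A state is extended to a larger set by adding singleton classes.

`leafNode`: Store the zero vector for the state $(\emptyset,\{\{z\}\})$.

`introduceVertexNode`: Copy the child's entries and extend their states.

`introduceItemNode`: For every vector $a$ stored for a state $\sigma$ at the child, and every option with state $\sigma'$ and cost $a'$, insert $a+a'$ into $D[t,\sigma\oplus\sigma']$.

`forgetNode`: Let $v$ be the forgotten vertex. Keep the states in which $v\notin T$ and $\{v\}$ is not a class. Remove $v$ from them and unite entries whose states become equal.

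`joinNode`: For all $a_1\in D[t_1,\sigma_1]$ and $a_2\in D[t_2,\sigma_2]$ at the children, insert $a_1+a_2$ into $D[t,\sigma_1\oplus\sigma_2]$.

The proof of Lemma 4 is in Appendix B.

## 4 Multiobjective metric TSP

**Theorem 5.** *For every fixed $d$ and $\varepsilon>0$, a $(3/2+\varepsilon)$-approximate Pareto set of the $d$-objective TSP can be computed in deterministic polynomial time.*

By Lemma 1, it suffices to consider a normalized instance with a tour $F^*$. We fix the constants

$$L=\lceil d/\varepsilon\rceil,\qquad \eta=\frac{\varepsilon}{dL},\qquad \gamma=\frac{\varepsilon\eta}{d}.$$

Lemma 8 below provides a constant $\delta_0>0$ that depends only on $d$ and $\gamma$. We set $\theta=\min\{\varepsilon,\delta_0\}$. We now describe the procedures of the algorithm. The proofs of the lemmas are in Appendix C.

`computeLayouts`: A *layout* consists of a partition of $V$ into parts, each labeled *light* or *compact*, and a set $B\subseteq V$ that meets every part. We write $I_U=B\cap U$, and we let $\delta$ be the largest diameter of a compact part, or 0 if there is none. A layout *fits* $F^*$ if

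1. every edge of $F^*$ between different parts has both ends in $B$,
2. $w(F^*[U])\le\eta$ for every light part $U$, and
3. there are at most $d/\eta$ compact parts, and $\delta\sum_{U\text{ compact}}|I_U|\le\theta$.

**Lemma 6.** *There is a constant $k$ such that one can list, in polynomial time, layouts with $|B|\le k$ of which at least one fits $F^*$.*

Consider a layout that fits $F^*$. For a part $U$, let $o_U=c(F^*[U])$ and $T_U=\mathrm{odd}(F^*[U])$. Let $\mathcal C_U$ be the partition of $I_U$ given by the components of $(U,F^*[U])$.

By condition 1, a vertex of $U\setminus B$ has all its tour edges inside $U$, so $T_U\subseteq I_U$. Moreover, no edge of $F^*$ could leave a component that avoids $B$. Since $F^*$ is connected and $B\neq\emptyset$, there is no such component. Thus $F^*[U]$ is a partial tour of $U$ that realizes $(T_U,\mathcal C_U)$.

For every layout in the list, we turn each part $U$ into an item with scope $I_U$. Its options are computed as follows.

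`computeLightPart`$(U)$: For every state on $I_U$ that can be realized inside $G[U]$, and every $\lambda\in[L]^d$, apply Theorem 2 with the lengths $\lambda\cdot c(e)$. The result becomes an option with this state.

**Lemma 7.** *If the layout fits $F^*$, one can choose for every light part $U$ an option with state $(T_U,\mathcal C_U)$ such that the total cost is at most*

$$(3/2+\varepsilon)\sum_{U\text{ light}}o_U+4\varepsilon\mathbf 1.$$

For a compact part $U$, let $H_U$ arise from $G[U]$ by adding a *jump edge* of cost $\delta\mathbf 1$ between every two vertices. Replacing a jump edge by a shortest path in $G$ preserves parities and connections, and it increases no objective. The next lemma shows that cheap jump edges remove the obstacle described in the introduction.

**Lemma 8.** *There are a constant $\delta_0>0$, depending only on $d$ and $\gamma$, and a polynomial-time algorithm that computes, for any even set $R\subseteq U$, a family $\mathcal J(R)$ of $R$-joins in $H_U$ with the following property. If $\delta\le\delta_0$, and $o$ is the average cost of two $R$-joins in $H_U$ with $\|o\|\le2d$, then some $J\in\mathcal J(R)$ satisfies $c(J)\le o+\gamma\mathbf 1$.*

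`computeCompactPart`$(U)$: Compute a $(1+\gamma)$-approximate Pareto set of the spanning trees of $H_U$ by Theorem 3. For every tree $S$ in this set, every even set $T\subseteq I_U$, and every $J\in\mathcal J(\mathrm{odd}(S)\triangle T)$, form $S+J$ and replace its jump edges by shortest paths. The result becomes an option with state $(T,\{I_U\})$.

**Lemma 9.** *If the layout fits $F^*$, every compact part $U$ has an option with state $(T_U,\{I_U\})$ and cost at most*

$$(3/2+\gamma)\,o_U+(4\delta|I_U|+\gamma)\mathbf 1.$$

*Proof of Theorem 5.* For each layout, we build a selection instance on $B$. Its items are the parts and all edges that join vertices of $B$ in different parts. The single bag $B$ is a tree decomposition of constant width, so Lemma 4 applies. There are polynomially many layouts and options, so the running time is polynomial.

Every option of a part is a partial tour that realizes its state. Hence the edges of any feasible selection form a tour of the same cost: all degrees are even, $B$ is connected, and every vertex is connected to $B$. Among the tours found, we return one whose largest cost entry is smallest.

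Now consider a layout that fits $F^*$. Take each edge between parts as often as $F^*$ does, and choose the options of Lemmas 7 and 9. The parities agree with those of $F^*$. A walk in $F^*$ between two vertices of $B$ splits into edges between parts and subwalks inside parts, all with ends in $B$. The ends of each such piece are equal or linked by our selection, so the selection is feasible.

By condition 3 and $\gamma\le\varepsilon$, its cost is at most

$$(3/2+\varepsilon)\,c(F^*)+\Big(4\varepsilon+4\theta+\frac d\eta\,\gamma\Big)\mathbf 1\;\le\;(3/2+10\varepsilon)\mathbf 1\;\le\;2\cdot\mathbf 1.$$

Lemma 4 therefore yields a tour of cost at most $(3/2+11\varepsilon)\mathbf 1$. The theorem follows from Lemma 1 after rescaling $\varepsilon$. ∎

The same tools apply to two further problems. The proofs are in Appendices D and E.

**Theorem 10.** *For every fixed $d$, $s$, and $\varepsilon>0$, a $(1+\varepsilon)$-approximate Pareto set of the tours of a $K_s$-minor-free graph can be computed in deterministic polynomial time.*

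**Corollary 11.** *Theorems 5 and 10 also hold for walks that visit all vertices and have two prescribed endpoints.*

## 5 Conclusions

We showed that the bound of Christofides and Serdyukov extends, up to an arbitrarily small loss, to any constant number of objectives. A boundary of constant size suffices here although the input has unbounded treewidth, because only the target tour has to cross the boundary rarely.

The exponent of our running time grows very quickly with $d$ and $1/\varepsilon$, so the algorithm is of theoretical interest only. It also remains open whether one can go below $3/2$. On the light parts, any better algorithm for one objective can be substituted through [22]. A factor below $3/2$ would thus follow from a better treatment of the compact parts.

## A Normalization and rounding

*Proof of Lemma 1.* It suffices to approximate tours $F$ that use each edge at most twice. For such a tour, $c_i(F)$ is either zero or lies between the smallest positive value of $c_i$ and $2c_i(E)$. We can therefore list polynomially many vectors $b$ such that every such $F$ satisfies $c(F)\le b\le(1+\varepsilon)c(F)$ for one of them.

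For each $b$ and each objective $i$, we divide $c_i$ by $b_i$ if $b_i>0$. If $b_i=0$, we delete all edges with $c_i(e)>0$. We then run the algorithm for at most its time bound and collect the tours that it returns. For the vector $b$ that belongs to $F$, the instance is normalized. The returned tour has original cost at most $\beta b\le(1+\varepsilon)\beta\,c(F)$. ∎

The next two lemmas are versions of known facts [8, 21].

**Lemma 12.** *Let $o\in\mathbb R^d_{\ge0}$, $\alpha\ge1$, and $N\in\mathbb N$. For every $\lambda\in[N]^d$, let $a_\lambda\in\mathbb R^d_{\ge0}$ satisfy $\lambda\cdot a_\lambda\le\alpha\,\lambda\cdot o$. Then $\|a_\lambda\|\le\alpha N\|o\|$ for all $\lambda$, and some convex combination of the $a_\lambda$ is at most $\alpha o+(\alpha\|o\|/N)\mathbf 1$.*

*Proof.* First, $\|a_\lambda\|\le\lambda\cdot a_\lambda\le\alpha\,\lambda\cdot o\le\alpha N\|o\|$.

Next, let $\mu$ be a probability vector and put $\lambda_i=\max\{1,\lceil N\mu_i\rceil\}$. Then $\lambda\in[N]^d$ and $N\mu\le\lambda\le N\mu+\mathbf 1$. Hence

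$$\mu\cdot a_\lambda\le\frac{\lambda\cdot a_\lambda}{N}\le\frac{\alpha\,\lambda\cdot o}{N}\le\alpha\,\mu\cdot o+\frac{\alpha\|o\|}{N}.$$

Let $x$ range over the convex hull of the $a_\lambda$. We have shown that $\max_\mu\min_x\mu\cdot(x-\alpha o)\le\alpha\|o\|/N$. By the minimax theorem, a single $x$ satisfies this bound for all $\mu$, and in particular for the unit vectors. ∎

**Lemma 13.** *Let $A_1,\dots,A_m\subseteq[0,\tau]^d$ be finite sets, and let $x_j$ lie in the convex hull of $A_j$. Then there are $a_j\in A_j$ with $\sum_j a_j\le\sum_jx_j+d\tau\mathbf 1$.*

*Proof.* Consider variables $y_{j,a}\ge0$ for $a\in A_j$, with the $m+d$ equations

$$\sum_a y_{j,a}=1\quad(j\in[m]),\qquad \sum_{j,a}y_{j,a}\,a=\sum_jx_j.$$

This system is feasible, so it has a solution with at most $m+d$ positive variables. Each $j$ has at least one positive variable, so at most $d$ indices have more than one. For every $j$, choose an $a_j$ with $y_{j,a_j}>0$. Only those at most $d$ indices change the sum, each by at most $\tau$ per coordinate. ∎

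**Lemma 14.** *Let $L$ and $\eta$ be as in Section 4, and let $1\le\alpha\le2$. Let $o_1,\dots,o_m\ge0$ satisfy $\|o_j\|\le\eta$ and $\sum_j\|o_j\|\le d$. Suppose that $a_{j,\lambda}\ge0$ and $\lambda\cdot a_{j,\lambda}\le\alpha\,\lambda\cdot o_j$ for all $j$ and all $\lambda\in[L]^d$. Then there are $\lambda(1),\dots,\lambda(m)$ with*

$$\sum_ja_{j,\lambda(j)}\le\alpha\sum_jo_j+4\varepsilon\mathbf 1.$$

*Proof.* Apply Lemma 12 with $N=L$ to each $j$. The resulting convex combinations sum to at most $\alpha\sum_jo_j+(\alpha d/L)\mathbf 1$, and $\alpha d/L\le2\varepsilon$. All entries of all $a_{j,\lambda}$ are at most $\tau=\alpha L\eta$. Lemma 13 therefore adds at most $d\tau=\alpha\varepsilon\le2\varepsilon$ per coordinate. ∎

## B Proof of Lemma 4 in Section 3

Let $V_t$ be the union of the bags in the subtree of $t$. A *partial selection* at $t$ picks options for the items introduced in this subtree. It is *valid* if every vertex of $V_t\setminus X_t$ has even parity and is connected to $X_t$ by links. Its state consists of the odd vertices of $X_t$ and the partition of $X_t$ given by connectivity.

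We prove two statements by induction on $t$.

- Every vector in $D[t,\sigma]$ is the rounded cost of a valid partial selection with state $\sigma$.
- For every valid partial selection with state $\sigma$ and rounded cost $a\le2\cdot\mathbf 1$, the entry $D[t,\sigma]$ contains a vector that is at most $a$.

Both statements hold at a leaf. For the other nodes, we check how validity and states change.

- A newly introduced vertex lies in no scope of an earlier item, so it is even and isolated.
- A newly introduced item only changes parities and links within $X_t$. It does not affect validity, and it changes the state by $\oplus$.
- At a node that forgets $v$, a partial selection is valid exactly if it is valid at the child, $v$ is even, and $v$ is connected to another vertex of the bag.
- At a join node, we have $V_{t_1}\cap V_{t_2}=X_t$. A path of links can therefore change sides only in $X_t$. Hence a partial selection is valid exactly if both of its restrictions are valid, and its state is $\sigma_1\oplus\sigma_2$.

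In each case, validity and the new state depend only on the states of the constituents, exactly as in the procedures. This gives the first statement. For the second, replace each constituent at a child by a stored one with the same state and no larger cost. These exist by induction, because costs are nonnegative. Deleting dominated vectors preserves the statement.

At the root, the valid selections with state $(\emptyset,\{\{z\}\})$ are precisely the feasible selections. We return one whose largest rounded entry is smallest. This entry is at most $\beta$, and undoing the rounding adds at most $m\cdot\varepsilon/m=\varepsilon$.

Every table entry contains at most $p_{\max}=(2m/\varepsilon+1)^d$ vectors, and the number of states per node depends only on $k$. The running time is therefore polynomial. ∎

## C Proofs of the lemmas in Section 4

### C.1 Layouts

*Proof of Lemma 6.* Define the constants

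$$h=d/\eta,\qquad \Lambda=e^{8hd/\theta},\qquad \rho=\frac{\theta}{16h\Lambda}\le1.$$

Let $\mathrm{ball}(v,r)=\{u:\mathrm{dist}(v,u)\le r\}$. For $Z\subseteq V$, let $N_Z(r)$ be the number of edges of $F^*$, counted with multiplicity, that have exactly one end in $\mathrm{ball}(z,r)$ for some $z\in Z$. For a fixed center, the radii at which an edge $e$ is counted form an interval of length at most $w(e)$. Thus

$$\int_0^\infty N_Z(r)\,dr\le|Z|\,w(F^*)\le|Z|\,d.\tag{1}$$

*Compact parts.* Call $v$ *heavy* if $w(F^*[\mathrm{ball}(v,2\rho)])>\eta$. Let $Z$ be a maximal set of heavy vertices whose balls of radius $2\rho$ are pairwise disjoint. Then $|Z|\le h$, and every heavy vertex is within distance $4\rho$ of $Z$.

There is a radius $r\in[4\rho,4\rho\Lambda]$ with $rN_Z(r)\le\theta/8$. Otherwise, the integral in (1) would exceed $(\theta/8)\ln\Lambda=hd$. We order $Z$ arbitrarily. The compact parts are the balls $\mathrm{ball}(z,r)$ for $z\in Z$, each with all earlier balls removed. Together they contain every heavy vertex.

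*Light parts.* Among the remaining vertices, let $Y$ be a maximal set with pairwise distances greater than $\rho$. A closed walk of weight at most $d$ visits all of $Y$, so $|Y|\le d/\rho$. By (1), some $r'\in[\rho,2\rho]$ satisfies $N_Y(r')\le d^2/\rho^2$.

The light parts are the balls $\mathrm{ball}(y,r')$ for $y\in Y$, again with all earlier balls removed, including those around $Z$. By the maximality of $Y$, the parts cover $V$. We discard empty parts. No vertex of $Y$ is heavy, so condition 2 holds.

*The boundary.* Let $B$ consist of the ends of all edges of $F^*$ between different parts, together with one arbitrary vertex from each part. Then condition 1 holds.

An edge between two parts has exactly one end in the ball that defines the earlier part. Hence $F^*$ has at most $N_Z(r)+N_Y(r')$ such edges. Since $N_Z(r)\le\theta/(8r)\le1/\rho$, we obtain

$$|B|\le h+\frac d\rho+2\Big(\frac1\rho+\frac{d^2}{\rho^2}\Big).$$

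We let $k$ be this constant, rounded up.

The compact parts come first in our order, so at most $N_Z(r)$ of the edges between parts have an end in a compact part. Moreover, $\delta\le2r$ and $r\le4\rho\Lambda=\theta/(4h)$. Therefore

$$\delta\sum_{U\text{ compact}}|I_U|\le2r\,\big(h+2N_Z(r)\big)\le\frac\theta2+\frac\theta2=\theta,$$

which proves condition 3.

*Enumeration.* The layout is determined by two sequences of centers of constant length, two radii, and the set $B$. Decreasing a radius to the largest pairwise distance that does not exceed it changes no ball. We can thus try all possibilities in polynomial time. ∎

### C.2 Light parts

*Proof of Lemma 7.* For a light part $U$, the multiset $F^*[U]$ lies inside $G[U]$ and realizes $(T_U,\mathcal C_U)$. By Theorem 2, the option computed for this state and for $\lambda$ has a cost $a_{U,\lambda}$ with

$$\lambda\cdot a_{U,\lambda}\le(3/2+\varepsilon)\,\lambda\cdot o_U.$$

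We have $\|o_U\|\le\eta$ by condition 2, and $\sum_U\|o_U\|\le w(F^*)\le d$. Lemma 14 with $\alpha=3/2+\varepsilon$ gives the claim. ∎

### C.3 Compact parts

*Proof of Lemma 8.* Set

$$N=\lceil4d/\gamma\rceil,\qquad q=N^d,\qquad M=\lceil20d^2Nq/\gamma\rceil,\qquad \delta_0=\frac{\gamma}{16qM}.$$

The joins that we construct are sets. Whenever an edge occurs twice, we delete both copies, which preserves parities and increases no cost.

*Mixing two joins.* Let $K$ and $J$ be $R$-joins, and let $W=w(K\triangle J)$. All degrees in $K\triangle J$ are even, so this set decomposes into closed trails. We list its edges trail by trail, in the order of traversal. Any interval of this list consists of complete closed trails and at most two partial trails, so it has at most four odd vertices.

We scan the list and extend the current *block* as long as its weight stays at most $W/M$. The first edge that would exceed this bound is *marked*, and a new block starts after it. A marked edge and the block before it together weigh more than $W/M$. Hence there are fewer than $M$ marked edges and at most $M$ blocks, some of which may be empty.

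For each block $P$, choose either $P\cap K$ or $P\cap J$. Let $F$ be the union of the chosen sets and $K\cap J$. Then $F=K\triangle A$, where $A$ consists of the blocks in which $J$ was chosen and of the marked edges of $K$. The set $A$ is a disjoint union of at most $2M$ intervals, so $|\mathrm{odd}(A)|\le8M$. Adding at most $4M$ jump edges that pair up $\mathrm{odd}(A)$ turns $F$ into an $R$-join. Let $\mathrm{Mix}(K,J)$ be the family of the at most $2^M$ joins obtained in this way.

Fix $t\in[0,1]$. We apply Lemma 13 with $\tau=W/M$ to the sets $\{c(P\cap K),c(P\cap J)\}$ and the points $t\,c(P\cap K)+(1-t)\,c(P\cap J)$. It shows that some member of $\mathrm{Mix}(K,J)$ costs at most

$$t\,c(K)+(1-t)\,c(J)+\Big(\frac{dW}{M}+4M\delta\Big)\mathbf 1.$$

If $W\le5dN$ and $\delta\le\delta_0$, both terms in the parentheses are at most $\gamma/(4q)$. The cost is then at most

$$t\,c(K)+(1-t)\,c(J)+\frac{\gamma}{2q}\mathbf 1.\tag{2}$$

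*The algorithm.* For each $\lambda\in[N]^d$, compute a shortest $R$-join in $H_U$ with respect to $\lambda\cdot c$. Call these joins $J_1,\dots,J_q$. Define

$$\mathcal K_1=\{J_1\},\qquad \mathcal K_\ell=\bigcup_{K\in\mathcal K_{\ell-1}}\mathrm{Mix}(K,J_\ell)\quad(2\le\ell\le q),$$

and return $\mathcal J(R)=\mathcal K_q$. These families have constant size, so the running time is polynomial.

*Correctness.* Since $o$ is the average cost of two $R$-joins, the shortest join for $\lambda$ has length at most $\lambda\cdot o$. Lemma 12 with $\alpha=1$ shows that $w(J_\ell)\le2dN$ for all $\ell$. It also gives convex coefficients $\mu_1,\dots,\mu_q$ with

$$\sum_\ell\mu_\ell\,c(J_\ell)\le o+\frac\gamma2\mathbf 1.$$

Put $x_1=c(J_1)$ and $x_\ell=t_\ell x_{\ell-1}+(1-t_\ell)\,c(J_\ell)$, where

$$t_\ell=\frac{\mu_1+\dots+\mu_{\ell-1}}{\mu_1+\dots+\mu_\ell},$$

and $t_\ell=0$ if the denominator vanishes. Then $\|x_\ell\|\le2dN$ for all $\ell$, and $x_q=\sum_\ell\mu_\ell\,c(J_\ell)$.

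We claim that every $\mathcal K_\ell$ contains a join $K_\ell$ with

$$c(K_\ell)\le x_\ell+(\ell-1)\frac{\gamma}{2q}\mathbf 1.$$

This is clear for $\ell=1$. If it holds for $\ell-1$, then $w(K_{\ell-1})\le2dN+d\le3dN$, so $w(K_{\ell-1}\triangle J_\ell)\le5dN$. The bound (2) with $t=t_\ell$ now gives the claim for $\ell$. For $\ell=q$, we obtain $c(K_q)\le o+\gamma\mathbf 1$. ∎

*Proof of Lemma 9.* Every component of $(U,F^*[U])$ meets $I_U$, and all odd vertices of $F^*[U]$ lie in $I_U$. Add a path of jump edges through $I_U$, and then pair up the odd vertices by further jump edges. This uses at most $2|I_U|$ jump edges. The result is a tour $Q$ of $H_U$ with

$$c(Q)\le o_U+2\delta|I_U|\mathbf 1.$$

Since $Q$ contains a spanning tree, one of the computed trees $S$ satisfies $c(S)\le(1+\gamma)\,c(Q)$. Let $R=\mathrm{odd}(S)\triangle T_U$, which is an even set.

The tour $Q$ splits into two $R$-joins. If $R=\emptyset$, we take $Q$ and the empty set. Otherwise, we cut an Euler tour of $Q$ at one occurrence of each vertex of $R$ and assign the segments alternately. The average cost of the two joins is $o=c(Q)/2$.

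Condition 3 gives $\delta\le\delta|I_U|\le\theta$. Hence $\delta\le\delta_0$ and $\|o\|\le d/2+d\theta\le2d$. By Lemma 8, some $J\in\mathcal J(R)$ has $c(J)\le c(Q)/2+\gamma\mathbf 1$.

The multiset $S+J$ connects $U$, and its set of odd vertices is $T_U$. Using $\gamma\le1/2$, we get

$$c(S+J)\le(3/2+\gamma)\,c(Q)+\gamma\mathbf 1\le(3/2+\gamma)\,o_U+(4\delta|I_U|+\gamma)\mathbf 1.$$

Replacing the jump edges by shortest paths does not increase this cost. ∎

## D Graphs that exclude a minor

We use two results on $K_s$-minor-free graphs.

**Light spanners [4].** There is a constant $C=C(s,\varepsilon)$ with the following property. For any nonnegative scalar lengths, one can compute in polynomial time a subgraph that preserves all distances within the factor $1+\varepsilon$ and is at most $C$ times as long as a minimum spanning tree. Edges of length zero can be contracted beforehand, and among parallel edges only a shortest one is needed.

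**Contraction decomposition [7].** For every fixed $p\ge2$, the edges can be partitioned in polynomial time into $p$ classes such that contracting any one class leaves a graph of treewidth $O_s(p)$. We keep parallel edges in the same class.

*Proof of Theorem 10.* Consider a normalized instance with a tour $F^*$, and let $L$ and $\eta$ be as in Section 4. For every $\lambda\in[L]^d$, compute a light spanner $G_\lambda$ for the lengths $\lambda\cdot c$. Since $F^*$ contains a spanning tree,

$$w(G_\lambda)\le\lambda\cdot c(G_\lambda)\le C\,\lambda\cdot c(F^*)\le CdL.$$

At most $d/\eta$ edges of $F^*$ have weight above $\eta$. We try all possibilities for the set $X$ of these edges. Let $G'$ be the union of $X$ and all the spanners. For the correct choice of $X$, its weight is at most the constant $W=d+CdL^{d+1}$.

Consider any copy of an edge $e\notin X$ in $F^*$. For every $\lambda$, the spanner $G_\lambda$ contains a path between the ends of $e$ of length at most $(1+\varepsilon)\,\lambda\cdot c(e)$. By Lemma 14 with $\alpha=1+\varepsilon$, we can replace all these copies by such paths so that the total cost is at most $(1+5\varepsilon)\mathbf 1$. The replacements preserve parities and connectivity. Hence $G'$ has a tour of this cost.

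Apply the contraction decomposition to $G'$ with $p=\lceil W/\varepsilon\rceil$. The lightest class $Z$ satisfies $w(Z)\le\varepsilon$. The graph $G'/Z$, with loops deleted, has constant treewidth. It also has a tour of cost at most $(1+5\varepsilon)\mathbf 1$ that uses each edge at most twice. Lemma 4, with the edges as items, finds a tour $F$ of $G'/Z$ of cost at most $(1+6\varepsilon)\mathbf 1$.

Now view $F$ as a multiset of edges of $G'$. Each component of $(V,Z)$ contains an even number of vertices of $\mathrm{odd}(F)$. A maximal forest in $Z$ therefore contains an $\mathrm{odd}(F)$-join. We add the edges of this join once and all other edges of the forest twice. This gives a tour of $G$ of cost at most $(1+8\varepsilon)\mathbf 1$. The theorem follows from Lemma 1 after rescaling $\varepsilon$. ∎

## E Walks with prescribed endpoints

*Proof of Corollary 11.* Let $u\ne v$ be the endpoints. Add a vertex $z$, the edges $zu$ and $zv$, and two new objectives. The edge $zu$ costs 1 in the first new objective, and $zv$ costs 1 in the second. All other new cost entries are zero. If $G$ is $K_s$-minor-free, the new graph is $K_{s+1}$-minor-free.

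A $u$-$v$ walk $P$ that visits all vertices extends to a tour of cost $(c(P),1,1)$. Let $\beta<2$ be the factor from Theorem 5 or Theorem 10. The computed set contains a tour of cost at most $\beta\,(c(P),1,1)$.

This tour uses each new edge at most once. Since $z$ has positive even degree, it uses both exactly once. Removing $z$ from an Euler tour leaves a $u$-$v$ walk that visits all vertices of $G$ and costs at most $\beta\,c(P)$. We output all walks obtained in this way. ∎
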